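\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}[2]{\langle #1,#2\rangle}
\newcommand{\val}{\operatorname{val}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Hypersurfaces of finite type]{Chen's finite type conjecture for algebraic and for cohomogeneity one hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.-Y. Chen conjectured that round spheres are the only compact Euclidean hypersurfaces whose position vector is a finite sum of eigenfunctions of the Laplacian. We prove this, in every dimension and for any number of eigenvalues, for compact real algebraic hypersurfaces and for hypersurfaces of cohomogeneity one. For algebraic hypersurfaces without real points at infinity, the result holds for all the linearized operators $L_k$ of the higher order mean curvatures. We also show that the only surfaces of revolution of finite type in $\R^3$ are pieces of planes, catenoids, spheres and circular cylinders.
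\end{abstract}

\maketitle

\section{Introduction}

By Takahashi's theorem \cite{Ta}, a Euclidean hypersurface with $\Delta x=\lambda x$ is minimal or spherical. Al\'\i as and G\"urb\"uz \cite{AG} extended this to the equation $L_kx=Ax+b$, where $L_k$ is the linearized operator of the $(k+1)$-th mean curvature and $L_0=\Delta$. Al\'\i as and Kashani \cite{AK} studied the same equation in the sphere and in hyperbolic space. It says that the coordinate functions and the constants span an $L_k$-invariant space. Behind it lies an older question: what happens if the coordinate functions merely belong to some finite dimensional invariant space?

A hypersurface $x:M^n\to\R^{n+1}$ is of \emph{finite type} \cite{C1} if $x=x_0+x_1+\dots+x_\ell$, where $x_0$ is constant and $\Delta x_i=\lambda_ix_i$ for $i\geq1$. Chen conjectured that \emph{the only compact hypersurfaces of finite type are the round spheres}. He also conjectured that the only surfaces of finite type in $\R^3$ are minimal surfaces and pieces of spheres and circular cylinders (see \cite[Conjectures 1, 1.A and 1.B]{C3}). The first conjecture dates from the 1980s for surfaces. It is known for curves, and there are no compact $2$-type hypersurfaces of constant mean curvature \cite{CL}. For arbitrary $\ell$ the evidence comes from explicit families: tubes \cite{C2}, ruled surfaces \cite{CDVV}, cyclides of Dupin \cite{DDV}, and surfaces of revolution of polynomial or rational kind \cite{CI}. For algebraic surfaces, the model result is due to Chen and Dillen \cite{CD}.

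\begin{theorem}
The only quadrics of finite type in $\R^3$ are spheres and circular cylinders.
\end{theorem}

Quadric hypersurfaces were treated in \cite{CDS}. In this paper we allow any degree. Throughout, $M$ is connected and $n\geq2$. We consider the condition
\begin{equation}\label{cond}
\varphi(L_k)(x-x_0)=0,\qquad \varphi(0)\neq0,
\end{equation}
where $\varphi$ is a real polynomial and $x_0\in\R^{n+1}$. Every compact hypersurface of finite type satisfies \eqref{cond} with $k=0$, because its harmonic functions are constant. Our main result is the following.

\begin{theorem}\label{thA}
Let $x:M^n\to\R^{n+1}$ be a hypersurface contained in the zero set of a real polynomial $F$. Assume that $\{p\in\R^{n+1}:F(p)=0,\ \nabla F(p)=0\}$ is bounded. Then $x$ satisfies \eqref{cond} with $k=0$, for some $\varphi$ and $x_0$, if and only if it is an open piece of a round sphere.
\end{theorem}

\begin{corollary}
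A compact hypersurface of finite type which lies in a compact real algebraic hypersurface, or in a nonsingular one, is a round sphere.
\end{corollary}

Every compact embedded hypersurface is a $C^\infty$ limit of hypersurfaces covered by this corollary. Finite type with respect to $L_k$ was introduced by Kashani \cite{Ka}. Under a stronger hypothesis at infinity we can treat all these operators.

\begin{theorem}\label{thB}
Let $x:M^n\to\R^{n+1}$ be an orientable hypersurface contained in the zero set of a real polynomial whose homogeneous part of highest degree does not vanish on $\R^{n+1}\setminus\{0\}$. If $x$ satisfies \eqref{cond} for some $k=0,\dots,n-1$, then it is an open piece of a round sphere.
\end{theorem}

The next two results need no algebraicity. We say that a hypersurface has \emph{cohomogeneity one} if it is invariant under a compact connected subgroup of $SO(n+1)$ whose principal orbits have codimension two in $\R^{n+1}$.

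\begin{theorem}\label{thC}
A hypersurface of cohomogeneity one in $\R^{n+1}$ which satisfies \eqref{cond} with $k=0$ is an open piece of a round sphere. In particular, Chen's conjecture holds for compact hypersurfaces of cohomogeneity one.
\end{theorem}

\begin{theorem}\label{thD}
Let $n$ be even, and let $x:M^n\to\R^{n+1}$ be a hypersurface of revolution with $\varphi(\Delta)\Delta x=0$ for some nonzero real polynomial $\varphi$. Then it is minimal, or an open piece of a round sphere or of a cylinder $\mathbb{S}^{n-1}(r)\times\R$.
\end{theorem}

This fails for every odd $n\geq3$ (Example \ref{cones}). For $n=2$ it settles a case listed as open in \cite{AJS}.

\begin{corollary}
A surface of revolution in $\R^3$ is of finite type if and only if it is an open piece of a plane, a catenoid, a sphere or a circular cylinder.
\end{corollary}

\begin{remark}
We do not prove Chen's conjectures for arbitrary smooth hypersurfaces. Nor do we know whether the hypothesis on singular points in Theorem \ref{thA} can be removed.

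Our method is to complexify and rescale. At large scales the constant term of $\varphi$ dominates. At small scales the leading term dominates, and the limits are polyharmonic. The limits that arise are all excluded by one recurrence (Lemma \ref{arith}). Following a leading term under iteration of $\Delta$ is the technique of \cite{C2,CD,DDV}. We also use a classical touching argument for complex hypersurfaces, and Bott's vanishing argument \cite{Bo}.
\end{remark}

\section{Preliminaries}

Let $N$ be a unit normal and $S$ the shape operator. The Newton transformation $P_k$ is a homogeneous polynomial of degree $k$ in $S$. Its eigenvalue on a principal direction is the $k$-th elementary symmetric function of the remaining principal curvatures. We have $L_kf=\operatorname{div}(P_k\nabla f)$, see \cite[Section 2]{AK}, and $\Delta x=hN$ with $h=\operatorname{tr}S$.

Extend $\g{\,}{\,}$ bilinearly to $\C^m$, and put $q(z)=\g zz$. A vector is \emph{null} if $q$ vanishes on it. A complex hypersurface is \emph{isotropic} if its normal is null at every smooth point. A nonconstant polynomial is isotropic if its zero set is, which requires $m\geq2$. On an irreducible algebraic hypersurface which is not isotropic, the smooth points with non-null normal form a connected Zariski open set. There $L_k$ is a holomorphic operator, defined up to the sign $(\pm1)^k$ by the same formulas. An identity such as \eqref{cond} propagates to this whole set by analytic continuation, with a suitable local choice of $N$.

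A nonconstant polynomial $G_\infty$ is a \emph{limit} of a polynomial $G$ if
\begin{equation}\label{limit}
c_jG(p_j+r_jx)\longrightarrow G_\infty(x)
\end{equation}
for some constants $c_j$, points $p_j$ and scales $r_j>0$. Two examples are the \emph{top form} of $G$, its homogeneous part of highest degree, and the \emph{lowest form} of its Taylor expansion at a zero. These define the asymptotic cone and the tangent cone.

\begin{lemma}\label{sheets}
In \eqref{limit}, let $U$ be a nonempty Zariski open subset of a component of $\{G_\infty=0\}$. Along a subsequence, some open piece of $U$ is a uniform limit of holomorphic graphs contained in $\{G(p_j+r_jx)=0\}$. In particular, limits of isotropic polynomials are isotropic.
\end{lemma}

\begin{proof}
Passing to a subsequence and treating the factors separately, we may assume that $G$ is irreducible. Choose linear coordinates in which $G$ and $G_\infty$ are monic in the last variable, up to constants. The discriminants of the polynomials $G(p_j+r_jx)$ in that variable are nonzero and have bounded degree. After normalization, a subsequence converges to a polynomial $D\neq0$.

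Take a point of $U$ lying over $\{D\neq0\}$, near which $\{G_\infty=0\}$ is a smooth graph. Over a small ball and for large $j$, the roots of $G(p_j+r_jx)$ are distinct, hence holomorphic. By Rouch\'e's theorem one of them converges uniformly to this graph. Derivatives converge too, which gives the last assertion.
\end{proof}

\begin{lemma}\label{touch}
Let $G$ be a real isotropic polynomial on $\C^m$ whose top form has no zero in $\R^m\setminus\{0\}$. Then:
\begin{enumerate}
\item[(i)] $G$ has a real zero;
\item[(ii)] if $G$ is homogeneous, it is a constant multiple of a power of $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=\{G=0\}$. Suppose that a smooth real function $\rho$ attains its maximum over $Z$ at $z$, and that $d\rho_z=\operatorname{Re}\g\eta{\cdot}$ with $\eta\neq0$. The tangent cone of $Z$ at $z$ is a complex conical hypersurface contained in a real half-space, so it is the hyperplane $\eta^\perp$. By Lemma \ref{sheets}, $q(\eta)=0$.

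(i) At infinity on $Z$ we have $|\operatorname{Im}z|\geq c|z|$. Hence $\rho=-|\operatorname{Im}z|^2$ attains its maximum. If this maximum were negative, $\eta$ would be a multiple of a nonzero real vector, so not null.

(ii) Let $\mu$ be the maximum of $|q|$ on $Z\cap\{|z|=1\}$, attained at a point with $q(z)=\mu$. Since $Z$ has no nonzero real point, $\mu<1$. The function $\rho=\operatorname{Re}q-\mu|\cdot|^2$ is maximal at $z$, with $\eta=2(z-\mu\bar z)$ and $q(\eta)=4\mu(\mu^2-1)$. So $\mu=0$ and $Z\subset\{q=0\}$. The result follows because $q$ is irreducible over $\R$.
\end{proof}

Next we recall the standard description of hypersurfaces of cohomogeneity one \cite{HL,PT}. There is a plane $\Pi$ meeting all orbits orthogonally. There are also pairwise non-parallel unit vectors $\alpha\in\Pi$ and positive integers $m_\alpha$ with $\sum m_\alpha=n-1$. The orbit of a generic $z\in\Pi$ has curvature normals $-v_\alpha$, where $v_\alpha=\alpha/\g z\alpha$, with multiplicities $m_\alpha$. Equivariant normal fields along it are parallel. Hypersurfaces of revolution correspond to a single $\alpha$.

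An open dense part of $M$ is generated by unit speed arcs $z(s)$ in $\Pi$, with normal $N$ and curvature $\kappa$. Write $v_\alpha=\nu_\alpha z'-\mu_\alpha N$. The principal curvatures are $\kappa$ and the $\mu_\alpha$, so $h=\kappa+\sum m_\alpha\mu_\alpha$. An equivariant field given by $Y(s)\in\Pi$ satisfies
\begin{equation}\label{lapY}
\Delta Y=Y''+\sum m_\alpha\nu_\alpha Y'-\sum m_\alpha\g Y{v_\alpha}v_\alpha .
\end{equation}
Put $Y_\pm=\g Y{z'}\pm i\g YN$. On these components, differentiation of vectors acts as $d/ds\pm i\kappa$. Thus
\begin{equation}\label{ode}
v_{\alpha\pm}'=-(\nu_\alpha\pm i\kappa)v_{\alpha\pm},\qquad v_{\alpha\pm}=\nu_\alpha\mp i\mu_\alpha .
\end{equation}
Set $J_\alpha=v_{\alpha+}v_{\alpha-}=\g z\alpha^{-2}$, so that $J_\alpha'=-2\nu_\alpha J_\alpha$. Since the angle between $\alpha$ and $\beta$ is constant, there are constants $c_{\alpha\beta}\neq0$ with
\begin{equation}\label{angle}
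v_{\alpha+}v_{\beta-}=c_{\alpha\beta}\,v_{\alpha-}v_{\beta+}.
\end{equation}

\section{Examples}

\begin{example}\label{spheres}
The sphere of radius $r$ and center $x_0$, with the inward normal, satisfies $L_k(x-x_0)=-(n-k)\binom nkr^{-k-2}(x-x_0)$. Hence it satisfies \eqref{cond} for every $k$. Minimal hypersurfaces and spherical cylinders are of finite type, but they have nonconstant harmonic coordinate functions and do not satisfy \eqref{cond} with $k=0$.
\end{example}

\begin{example}
The hypersurfaces $x_1^{2j}+\dots+x_{n+1}^{2j}=1$ with $j\geq2$, and the tori of revolution, satisfy \eqref{cond} for no $k$, by Theorem \ref{thB}. By Theorem \ref{thC}, Hsiang's non-round immersed spheres of constant mean curvature \cite{Hs} are of infinite type.
\end{example}

\begin{example}\label{cones}
For every odd $n\geq3$, Fu, Luo and Yang \cite{FLY} found non-minimal circular cones in $\R^{n+1}$ with $\Delta^jx=0$ for some $j$. One of them is $x_4^2=2(x_1^2+x_2^2+x_3^2)$, with $j=3$. So non-minimal polyharmonic algebraic hypersurfaces exist, and the rescaling limits below have to be chosen with care.
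\end{example}

\section{Some computations and auxiliary results}

\subsection{A recurrence}

\begin{lemma}\label{arith}
Let $d\geq0$ be an integer, $a\in\C$ and $b=(d+1)a-\frac12$. Put
\[
A_j=(a-j)(b-j),\qquad B_j=(1-a-j)(b+1-2a-j).
\]
Define $f_1=1$, $g_1=-1$ and
\[
f_{j+1}=A_jf_j,\qquad g_{j+1}=B_jg_j-2a^2d\,f_j .
\]
Then $(f_j,g_j)\neq(0,0)$ for every $j\geq1$.
\end{lemma}

\begin{proof}
We may assume that $a$ or $b$ is a positive integer $j_0$, since otherwise no $f_j$ vanishes. They cannot both be integers, and $a,b$ are positive rationals. We have $f_j\neq0$ for $j\leq j_0$. For $j>j_0$ we have $f_j=0$ and $B_j\neq0$. So it suffices to show that $g_{j_0+1}\neq0$.

If $d=0$, no $B_j$ vanishes and we are done. Let $d\geq1$. Using $2ad=2b+1-2a$ we find
\[
g_2=-a(b+1),\qquad g_3=-a\big(4a^2+b(b+3)a-3b^2+b+2\big).
\]
This settles $j_0=1$, so let $j_0\geq2$. We write $(y)_i=y(y+1)\cdots(y+i-1)$ and use the Chu--Vandermonde identity
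\begin{equation}\label{CV}
\sum_{m=0}^{i}\frac{(-i)_m(y)_m}{m!\,(z)_m}=\frac{(z-y)_i}{(z)_i}.
\end{equation}

\emph{Case 1: $j_0=b$ and $2a\notin\Z$.} Let $\val$ be the valuation at a prime with $\val(2a)=-e<0$, and put $\epsilon=\val2$. Then $\val B_j=-2e-\epsilon$ and $\val A_j\geq-e-\epsilon$. Since $b(b+3)$ and $(b-1)(b-2)$ are even,
\[
\val g_3=\val a-2e,\qquad \val(2a^2f_3)\geq\val a-3e-\epsilon .
\]
Thus $\val(B_jg_j)<\val(2a^2f_j)$ for $j=3$. This inequality gives $\val g_{j+1}=\val(B_jg_j)$, and so it passes from $j$ to $j+1$. Hence no $g_j$ vanishes.

\emph{Case 2: $j_0=b$ and $2a$ is an odd integer.} The integer $l=b+1-2a$ lies in $[1,b]$. We have $B_l=0$, and $B_j\neq0$ for $j>l$. Therefore
\[
g_{b+1}=-2a^2d\,f_l\,B_{l+1}\cdots B_b\sum_{m=0}^{2a-1}\frac{(1-2a)_m(l-a)_m}{m!\,(l+a)_m}.
\]
By \eqref{CV} the sum equals $(2a)_{2a-1}/(l+a)_{2a-1}\neq0$.

\emph{Case 3: $j_0=a$.} Now $2b$ is odd and no $B_j$ vanishes. Solving the recurrence gives
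\[
\frac{g_{a+1}}{B_1\cdots B_a}=-1-\frac{2ad}{b}(R-1),\qquad R=\sum_{i=0}^a\frac{(-a)_i(-b)_i}{(a)_i(2a-b)_i}.
\]
If $g_{a+1}=0$, then $R=1-b/(2ad)$ is not a $2$-adic integer. We show that it is one. By \eqref{CV},
\[
\frac{(-b)_i}{(2a-b)_i}=\sum_m(-1)^m\binom im\frac{(2a)_m}{(2a-b)_m},\qquad
\sum_{i=m}^a\binom im\frac{(-a)_i}{(a)_i}=\frac{(-a)_m(a-1)_{a-m}}{(a)_a}.
\]
Hence
\[
R=\sum_{m=0}^a\frac{(2a)_m}{(2a-b)_m}\cdot\frac{(a-1)\prod_{i=0}^{m-1}(a-i)}{(2a-1)(2a-2)\cdots(2a-1-m)} .
\]
The first fraction is $2^m$ times a $2$-adic integer. The even factors in the second denominator are the numbers $2(a-i)$ with $1\leq i\leq\lceil m/2\rceil$, and each such $a-i$ occurs in the numerator. So every term is a $2$-adic integer.
\end{proof}

\subsection{Hypersurfaces asymptotic to the null cone}

\begin{proposition}\label{ends}
Let $\Sigma\subset\C^{d+2}$, $d\geq0$, be an irreducible algebraic hypersurface which is not isotropic and whose asymptotic cone lies in $\{q=0\}$.
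\begin{enumerate}
\item[(i)] If $\varphi(L_k)x=0$ with $\varphi(0)\neq0$ and $0\leq k\leq d$, then $q$ is constant on $\Sigma$.
\item[(ii)] $\Delta^jx\not\equiv0$ for every $j\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take coordinates with $q=2x_+x_-+x'\cdot x'$, and write
\[
(x_+,x',x_-)=\big(t,\ t\sigma,\ \beta-\tfrac12t\,\sigma\cdot\sigma\big),\qquad\sigma\in\C^d,
\]
so that $q=2t\beta$. Fix a divisor at infinity of the normalization of the projective closure of $\Sigma$. It maps finitely onto a component of the quadric at infinity. If $d=0$, we take this component to be the direction of the $x_+$-axis. Near a generic point of the divisor, $\Sigma$ is given by a convergent Puiseux series $\beta(t,\sigma)=o(t)$ in $1/t$, with coefficients holomorphic for $\sigma$ in a small ball. The \emph{order} of such a series is its highest exponent of $t$.

The induced metric is
\[
W\,dt^2+t^2\big(d\sigma+t^{-2}\beta_\sigma\,dt\big)^2,\qquad W=2\beta_t-t^{-2}\beta_\sigma\cdot\beta_\sigma .
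\]
Write $W=w(\sigma)t^{2\gamma-2}+\cdots$. Then $\gamma<1$, and we may assume that $w$ has no zeros. Let $\beta_0(\sigma)$ be the coefficient of $t^0$ in $\beta$. If $\beta_t$ has order greater than $-2$, it gives the leading term of $W$. Otherwise $W=O(t^{-2})$. Hence
\begin{equation}\label{beta}
\beta-\beta_0=\frac{w}{2(2\gamma-1)}\,t^{2\gamma-1}+\cdots\ \text{ if }\gamma>0,\qquad \beta-\beta_0=O(t^{-1})\ \text{ if }\gamma\leq0,
\end{equation}
and $\gamma\neq\frac12$.

The volume density is $t^dW^{1/2}$. An orthonormal frame is
\[
E_0=W^{-1/2}T,\qquad E_i=t^{-1}\partial_{\sigma_i},\qquad\text{where } T=\partial_t-t^{-2}\beta_\sigma\cdot\partial_\sigma .
\]
View $\Sigma$ as a graph $x_-=\phi(x_+,x')$. Then $W=2\phi_{x_+}-\phi_{x'}\cdot\phi_{x'}$, and the second fundamental form is $\pm(-W)^{-1/2}\operatorname{Hess}\phi$. Moreover,
\[
\operatorname{Hess}\phi(T,\cdot)=\tfrac12dW,\qquad \operatorname{Hess}\phi(E_i,E_j)=-t^{-1}\delta_{ij}+t^{-2}\beta_{\sigma_i\sigma_j}.
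\]
So, in this frame,
\[
S=\pm(-W)^{-1/2}\,t^{-1}\big(\operatorname{diag}(\gamma-1,-1,\dots,-1)+o(1)\big).
\]
The entries of $P_k$ thus have order at most $-k\gamma$, with equality for the $(0,0)$ entry because $k\leq d$. The field $E_0$ shifts orders by $-\gamma$, and the fields $E_i$ shift them by $-1<-\gamma$. It follows that, for a nowhere vanishing function $c(\sigma)$,
\begin{equation}\label{lead}
L_k\big(u(\sigma)t^e+\cdots\big)=c\,u\,e\big(e+d-(k+1)\gamma\big)\,t^{e-(k+2)\gamma}+\text{lower order terms}.
\end{equation}

When $\gamma\geq0$ we need a finer grading. Fix $\sigma_0$, put $\tau=\sigma-\sigma_0$, and give $t$ weight $1$ and each $\tau_i$ weight $\gamma-1$. Then $E_0$ and $E_i$ lower weights by at least $\gamma$, and $L_k$ lowers them by at least $(k+2)\gamma$. The function
\[
u=\beta-\tfrac12t\,\tau\cdot\tau=x_-+\sigma_0\cdot x'-\tfrac12(\sigma_0\cdot\sigma_0)x_+
\]
is linear in $x$. By \eqref{beta}, $u-\beta_0(\sigma_0)$ has weight at most $2\gamma-1$.

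(i) Apply \eqref{lead} to $t=x_+$. If $\gamma>0$, then $\varphi(L_k)t$ has leading term $\varphi(0)t$. If $\gamma<0$, the functions $L_k^jt$ are nonzero and have strictly increasing orders. Both cases are impossible, so $\gamma=0$. Now the term of weight $0$ in $\varphi(L_k)u=0$ is $\varphi(0)\beta_0(\sigma_0)$. As $\sigma_0$ is arbitrary, $\beta_0=0$, and $q=2t\beta$ is bounded by \eqref{beta}. So $q$ has no polar divisor on a normal projective variety, and it is constant.

(ii) Suppose that $\Delta^jx=0$. By \eqref{lead} applied to $t$, we have $\gamma>0$. Put $w_0=w(\sigma_0)$. The part of $w_0\Delta$ which lowers weights by exactly $2\gamma$ is
\[
\Delta_0=t^{1-\gamma-d}\,\partial_t\,t^{d+1-\gamma}\,\partial_t+w_0t^{-2}\sum\partial_{\tau_i}^2 .
\]
Hence $\Delta_0^j$ annihilates $t$ and the leading part of $u-\beta_0(\sigma_0)$, which is
\[
u_0=\frac{w_0}{2(2\gamma-1)}\,t^{2\gamma-1}-\tfrac12t\,\tau\cdot\tau .
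\]
We have $\Delta_0t^e=e(e+d-\gamma)t^{e-2\gamma}$ and $\Delta_0(t^e\tau\cdot\tau)=(\Delta_0t^e)\,\tau\cdot\tau+2dw_0t^{e-2}$. With $a=1/(2\gamma)$ and $c_j=(1+d-\gamma)a^{2-2j}\neq0$, induction gives
\[
\Delta_0^jt=c_jf_jt^{1-2j\gamma},\qquad
\Delta_0^ju_0=\tfrac12c_j\big(w_0g_jt^{2\gamma-1-2j\gamma}-f_jt^{1-2j\gamma}\tau\cdot\tau\big).
\]
So $f_j=g_j=0$, contrary to Lemma \ref{arith}.
\end{proof}

\subsection{The profile equation at infinity}\label{profile}

Consider a generating arc of a hypersurface of cohomogeneity one, on which $\varphi(\Delta)(hN)=0$ and $h\not\equiv0$. Let $\ell=\deg\varphi\geq1$ and
\[
\zeta=(v_{\alpha\pm},h,h',\dots,h^{(2\ell-1)}).
\]
Give $v_{\alpha\pm}$ weight $1$ and $h^{(j)}$ weight $j+1$. By \eqref{lapY}, the normal component of the equation expresses $h^{(2\ell)}$ as a polynomial in $\zeta$ of weight at most $2\ell+1$. Together with \eqref{ode}, this is a polynomial system $\zeta'=\X(\zeta)$. Its leading part $\X_0$, obtained by replacing $\varphi(\Delta)$ with $\Delta^\ell$, raises weights by exactly one.

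Let $V$ be the complex Zariski closure of the trajectory. It is irreducible, since the trajectory is analytic. Let $C$ be the zero set of the leading weighted forms of the ideal of $V$. Then $C$ is a weighted cone of pure dimension $\dim V$, and its components are invariant under $\X_0$. Its quotient by $\C^*$ is the part at infinity of the weighted projective closure of $V$.

The relations \eqref{angle} and $\Delta^\ell(hN)=0$ hold along every trajectory of $\X_0$ in $C$. Since $h$ may vanish on such a trajectory, we also need the following fact:
\begin{equation}\label{hidden}
\Delta^\ell(uN)=0\text{ has a solution }u\not\equiv0\text{ along every trajectory of $\X_0$ in }C.
\end{equation}
To see this, note that $\varphi(\Delta)(uN)=0$ consists of a monic linear equation of order $2\ell$ for $u$ and a linear equation of lower order. Differentiate the second repeatedly and reduce it by the first. We obtain linear forms in $(u,\dots,u^{(2\ell-1)})$ with coefficients polynomial in $\zeta$. A nonzero solution exists exactly when all their $2\ell\times2\ell$ minors vanish. These minors vanish on $V$, because $u=h$ is a solution. Their parts of top weight are the corresponding minors for $\Delta^\ell$ and $\X_0$, and they vanish on $C$.

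Let $\E$ be the weighted Euler field. A point $\zeta\neq0$ is \emph{fixed} if $\X_0(\zeta)\in\C\,\E(\zeta)$. The trajectory through a fixed point is either constant or \emph{self-similar}. The latter means that, after a shift of $s$, each coordinate of weight $j$ is a multiple of $s^{-j}$.

\begin{lemma}\label{bott}
Every $\X_0$-invariant algebraic weighted cone other than $\{0\}$ contains a fixed point.
\end{lemma}

\begin{proof}
This is Bott's argument \cite{Bo}. Take a minimal such cone $C'$. It is irreducible, and it is smooth away from $0$ because its singular locus is invariant. The quotient $B=(C'\setminus\{0\})/\C^*$ is a compact orbifold. The line bundle dual to this $\C^*$-bundle is ample.

If there is no fixed point, then $e=\dim B\geq1$, and $\X_0$ and $\E$ are everywhere independent. A partition of unity gives a $\C^*$-invariant $(1,0)$-form $\omega$ with $\omega(\E)=1$ and $\omega(\X_0)=0$. The form $\bar\partial\omega$ descends to $B$ and represents a nonzero multiple of the first Chern class. So $\int_B(\bar\partial\omega)^e\neq0$. But $\X_0$ is holomorphic, so its contraction with $\bar\partial\omega$ vanishes. Hence $(\bar\partial\omega)^e=0$, a contradiction.
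\end{proof}

\begin{lemma}\label{fixed}
Let $\zeta\in C$ be a fixed point at which at most one $J_\alpha$ is nonzero. Then exactly one $J_\alpha$ is nonzero, and the trajectory of $\zeta$ has $\kappa=0$ and $\nu_\alpha=1/s$.
\end{lemma}

\begin{proof}
Since $\zeta\neq0$, either $\kappa$ or some $v_\alpha$ is nonzero.

Suppose first that the trajectory is constant, and use \eqref{ode}. If $\kappa\neq0$, every nonzero $v_\alpha$ has $\mu_\alpha=\kappa$. If $\kappa=0$, every nonzero $v_\alpha$ has $\nu_\alpha=0$ and $J_\alpha\neq0$, so there is exactly one. In both cases the nonzero principal curvatures are all equal. Hence $h\neq0$, and \eqref{lapY} gives $\Delta N=-(\kappa^2+\sum m_\alpha\mu_\alpha^2)N\neq0$ with a constant coefficient. This contradicts $\Delta^\ell(hN)=0$.

So the trajectory is self-similar. Write $i\kappa=(1-\lambda)/s$. By \eqref{ode}, $v_{\alpha+}\neq0$ implies $s\nu_\alpha=\lambda$, and $v_{\alpha-}\neq0$ implies $s\nu_\alpha=2-\lambda$. If some $J_\alpha\neq0$, then $\lambda=1$ and we are done.

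Suppose that all $J_\alpha$ vanish. By \eqref{angle}, and by symmetry between the two signs, we may assume that all $v_{\alpha-}$ vanish. The nonzero $v_\alpha$ then have $\nu_\alpha=\lambda/s$ and $\mu_\alpha=i\lambda/s$. If $d$ is the sum of their multiplicities, $h=i((d+1)\lambda-1)/s$. Writing $Y_-=s^{1-\lambda}f$ and $Y_+=s^{\lambda-1}g$, formula \eqref{lapY} becomes
\[
\Delta(f,g)=\big(Lf,\ Lg-2d\lambda^2s^{-2\lambda}f\big),\qquad Ls^e=e(e-1+d\lambda)s^{e-2}.
\]
The field $s^{e+1-\lambda}N$ corresponds to a multiple of $(s^e,-s^{e+2-2\lambda})$.

If $h\neq0$, take $e=\lambda-2$, which gives a multiple of $hN$. With $a=\lambda/2$, applying $\Delta^{j-1}$ yields
\[
4^{j-1}\big(f_js^{\lambda-2j},\ g_js^{2-\lambda-2j}\big).
\]
By Lemma \ref{arith} this never vanishes, a contradiction.

If $h=0$, then $d\geq1$, $\lambda=1/(d+1)$ and $Ls^e=e(e-\lambda)s^{e-2}$. The solution space in \eqref{hidden} is finite dimensional and invariant under dilations of $s$, so it contains a power of $s$. Thus $\Delta^\ell$ annihilates some $(s^e,-s^{e+2-2\lambda})$. The first component forces $e\in\{0,\lambda\}+2\Z_{\geq0}$, and the coefficients of its iterates are then nonnegative. The exponents in the second component lie in $\{-2\lambda,-\lambda\}+2\Z$. This set misses $[0,\lambda]$ because $\lambda\leq\frac12$, so $L$ multiplies these powers by positive numbers. The coefficient of the second component therefore stays negative, again a contradiction.
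\end{proof}

\section{Proof of Theorems \ref{thA} and \ref{thB}}

Spheres satisfy \eqref{cond} by Example \ref{spheres}. Conversely, assume \eqref{cond} and translate so that $x_0=0$. It suffices to prove that $q$ is locally constant on a dense open subset of $M$. Near each point of such a subset, $M$ is an open part of the real nonsingular locus of an irreducible factor of the given polynomial. This factor may be taken real, and it inherits the hypotheses. So let $F$ be real and irreducible over $\C$, and put $\Sigma=\{F=0\}\subset\C^{n+1}$. Then $\Sigma$ is not isotropic, and $\varphi(L_k)x=0$ on $\Sigma$.

\subsection*{Step 1: limits of $F$}
Let $\Sigma'$ be a non-isotropic component of a limit of $F$, with centers $p_j$ and scales $r_j$. On the graphs given by Lemma \ref{sheets}, the operators $L_{k,j}$ of the rescaled hypersurfaces converge, and
\[
\varphi\big(r_j^{-k-2}L_{k,j}\big)(p_j+r_jx)=0 .
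\]
If $r_j$ is bounded away from $0$, this shows that $\varphi(0)(p_j+r_jx)$ is bounded on these graphs. Hence
\begin{equation}\label{large}
\text{$r_j$ and $p_j$ are bounded along a subsequence.}
\end{equation}
If $r_j\to0$ and $k=0$, we apply $L_{0,j}$, multiply by $r_j^{2\ell-1}$ with $\ell=\deg\varphi$, and pass to the limit. This gives
\begin{equation}\label{small}
\Delta^{\ell+1}x=0\quad\text{on }\Sigma'.
\end{equation}

By \eqref{large}, the top form of $F$ is isotropic. Suppose it has no nonzero real zero. Then it is a multiple of a power of $q$ by Lemma \ref{touch}(ii), and $q$ is constant on $\Sigma$ by Proposition \ref{ends}(i). This proves Theorem \ref{thB}.

To prove Theorem \ref{thA}, let $k=0$ and suppose that the top form vanishes at a real point $e\neq0$. We shall reach a contradiction.

\subsection*{Step 2: a limit with the fewest variables}
Let $\LL$ be the set of real limits of $F$ with real centers such that $|p_j|\to\infty$ and $r_j/|p_j|\to0$. By a diagonal argument, $\LL$ is closed under taking real limits with real centers. It also contains the lowest form at $e$ of the top form of $F$, which is homogeneous and isotropic.

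Among the homogeneous isotropic members of $\LL$, choose one which depends on the least number $m$ of real linear coordinates. After a rotation, write points as $(y,\xi)\in\R^m\times\R^{n+1-m}$, so that this member depends only on $y$. We claim:
\begin{itemize}
\item[$(*)$] every homogeneous isotropic member of $\LL$ depending only on $y$ is a multiple of a power of $q(y)$.
\end{itemize}
Indeed, suppose such a polynomial vanishes at $e'\in\R^m\setminus\{0\}$. Its lowest form at $e'$ is isotropic and belongs to $\LL$. By Euler's relation, this form is invariant under translation by $e'$, contrary to the minimality of $m$. So $(*)$ follows from Lemma \ref{touch}(ii).

\subsection*{Step 3: descending to a non-isotropic limit}
By the curve selection lemma \cite{BCR}, there are semialgebraic $c(\eps)$, $p(\eps)$ and $r(\eps)$ with $|p|\to\infty$ and $r/|p|\to0$, such that
\[
F_\eps(y,\xi):=c(\eps)F\big(p(\eps)+r(\eps)(y,\xi)\big)\longrightarrow q(y)^{j}\quad\text{as }\eps\to0^+
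\]
for some $j\geq1$. The real singular set of $F$ is bounded. So for small $\eps$, $F_\eps$ has no real singular zero with $|y|,|\xi|\leq1$.

For $|\xi|\leq1$, choose semialgebraically a real point $y(\eps,\xi)$ minimizing $|F_\eps(\cdot,\xi)|$ on $|y|\leq1$. Then $y(\eps,\xi)\to0$ uniformly. By Puiseux's theorem with parameters, for $\xi$ in a suitable ball, both $y(\eps,\xi)$ and the coefficients of $F_\eps$ are analytic functions of $\xi$ and of a root of $\eps$, up to $\eps=0$. In particular $\partial_\xi y(\eps,\xi)\to0$. Expand
\[
F_\eps\big(y(\eps,\xi)+y,\xi\big)=\sum_Iu_I(\eps,\xi)\,y^I .
\]
Choose $\xi_0$ so that every $u_I\not\equiv0$ has the form $\eps^{e_I}(b_I+o(1))$, with $b_I\neq0$, as $(\eps,\xi)\to(0,\xi_0)$. For $\theta>0$, let $G_\theta(y)$ be the sum of the terms $b_Iy^I$ over those $I$ which minimize $e_I+\theta|I|$. Since $\partial_\xi y(\eps,\xi)\to0$, the polynomials
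\[
F_\eps\big(y(\eps,\xi_0)+\eps^\theta y,\ \xi_0+\eps^\theta\xi\big),
\]
divided by a power of $\eps$, converge to $G_\theta(y)$. So every nonconstant $G_\theta$ belongs to $\LL$ and is independent of $\xi$.

For small $\theta$ we have $G_\theta=q(y)^j$. The polynomial $G_\theta$ is homogeneous and locally constant in $\theta$, except at finitely many break points. Just before a break point $\theta_0$ it is the top form of $G_{\theta_0}$. Just after $\theta_0$ it is the lowest form of $G_{\theta_0}$ at the origin.

We claim that some nonconstant $G_\theta$ is not isotropic. Suppose otherwise. By $(*)$, the nonconstant homogeneous $G_\theta$ are multiples of powers of $q(y)$. There are two cases.

If $u_0\equiv0$, then for large $\theta$ the polynomial $G_\theta$ is nonconstant, so it has degree at least two. Hence $u_I\equiv0$ for all $|I|\leq1$. Differentiating $u_0\equiv0$ in $\xi$, we see that $(y(\eps,\xi),\xi)$ is a real singular zero of $F_\eps$. This is impossible.

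If $u_0\not\equiv0$, then at the last break point $G_\theta(0)\neq0$. By the minimizing choice of $y(\eps,\xi)$, we have $|G_\theta|\geq|G_\theta(0)|$ on $\R^m$. The top form of $G_\theta$ is a multiple of a power of $q(y)$, so this contradicts Lemma \ref{touch}(i). The claim is proved.

\subsection*{Step 4: conclusion}
By Lemma \ref{sheets}, the first $\theta$ for which $G_\theta$ is nonconstant and not isotropic is a break point. The top form of this $G_\theta$ is isotropic, so by $(*)$ it is a multiple of a power of $q(y)$.

Let $\Sigma'\subset\C^m$ be a non-isotropic component of $\{G_\theta=0\}$. Its asymptotic cone lies in $\{q=0\}$, and $\Sigma'\times\C^{n+1-m}$ is a component of a member of $\LL$. The centers tend to infinity, so by \eqref{large} the scales tend to zero. By \eqref{small}, $\Delta^{\ell+1}y=0$ on $\Sigma'$. This contradicts Proposition \ref{ends}(ii) and completes the proof of Theorem \ref{thA}.

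\section{Proof of Theorem \ref{thC}}

Again it suffices to prove that $|x-x_0|^2$ is constant along each generating arc. Since $\varphi(0)\neq0$, we have $x-x_0=\psi(\Delta)(hN)$ for a polynomial $\psi$. So $h\not\equiv0$ on the arc, and Section \ref{profile} applies. This formula also shows that the constant vector $x_0$ is equivariant, hence fixed by the group. We may therefore assume $x_0=0$. The components $z_\pm$ of the position vector, and $q=z_+z_-$, are then polynomial functions on $V$.

Suppose that $q$ is not constant on $V$. Then it has a pole along a divisor at infinity of the normalization of the weighted projective closure of $V$. This divisor maps onto the quotient by $\C^*$ of a component $C_1$ of $C$.

If $J_\alpha$ does not vanish identically on $C_1$, it has a pole along the divisor, so $\g z\alpha=\pm J_\alpha^{-1/2}$ tends to zero there. For $\alpha\neq\beta$, $q$ is a quadratic form in $\g z\alpha$ and $\g z\beta$. Hence all the functions $J_\beta$, except perhaps one of them, $J_\alpha$, vanish on $C_1$.

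The cone $C_1\cap\{J_\alpha=0\}$ is invariant under $\X_0$. By Lemmas \ref{bott} and \ref{fixed} it equals $\{0\}$. So $\dim V=\dim C_1=1$, the nonzero points of $C_1$ are fixed, and our divisor is a place of the curve $V$. By Lemma \ref{fixed}, at this place the function $r=1/\nu_\alpha$ satisfies
\begin{equation}\label{place}
r\to0,\qquad r'\to1,\qquad r\kappa\to0 .
\end{equation}
Expand $z_\pm$ as Puiseux series in $r$. They satisfy
\[
(z_\pm)'\pm i\kappa z_\pm=1 .
\]
If $z_\pm$ had a leading term $cr^e$ with $e<0$, then by \eqref{place} the left hand side would have leading term $cer^{e-1}$. So $z_+$ and $z_-$ are bounded at this place, and so is $q$. This contradiction proves Theorem \ref{thC}.

\section{Proof of Theorem \ref{thD}}

Consider a generating arc on which $h\not\equiv0$. There is a single $\alpha$, which we drop from the notation. By Lemmas \ref{bott} and \ref{fixed}, $C\cap\{J=0\}=\{0\}$, so $\dim V\leq1$. If $V$ is a point, then $h$ and $\mu$ are constant. We show that the same holds if $V$ is a curve.

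At every place at infinity of $V$ we have \eqref{place}. Moreover, $r\mu$ is bounded and $r^2J$ tends to a finite nonzero limit. Hence $h$ has a leading term $cr^j$ with $j\geq-1$.

The component of $hN$ along the axis of revolution is $\pm h\nu J^{-1/2}$, whose leading exponent is also $j$. It is a rotationally invariant function, annihilated by $\varphi(\Delta)$, and on such functions $\Delta=\partial_s^2+(n-1)\nu\partial_s$. The coefficient of $r^{j-2\ell}$ gives
\[
\prod_{i=0}^{\ell-1}(j-2i)(j-2i+n-2)=0 .
\]
As $n$ is even, $j$ is an even integer. Thus $j\geq0$, and $h$ is bounded at this place.

By \eqref{ode}, $\mu'=\nu(h-n\mu)$. A negative leading exponent of $\mu$ would therefore equal $-n$, which is impossible because $r\mu$ is bounded. So $h$ and $\mu$ have no poles on a complete curve, and they are constant.

It follows that $h$ is locally constant wherever it is nonzero, hence constant on $M$. If $h\neq0$, then $\kappa$ and $\mu$ are constant on each arc, and $\nu(\kappa-\mu)=\mu'=0$. The case $\kappa=\mu$ gives a sphere. The case $\nu=0$ gives a cylinder $\mathbb{S}^{n-1}(r)\times\R$. By continuity of the principal curvatures, the same case occurs on all of $M$. This proves Theorem \ref{thD}.

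\begin{thebibliography}{99}

\bibitem{AG} L. J. Al\'\i as and N. G\"urb\"uz, \emph{An extension of Takahashi theorem for the linearized operators of the higher order mean curvatures}, Geom. Dedicata \textbf{121} (2006), 113--127.

\bibitem{AK} L. J. Al\'\i as and S. M. B. Kashani, \emph{Hypersurfaces in space forms satisfying the condition $L_kx=Ax+b$}, arXiv:0908.3595.

\bibitem{AJS} H. Al-Zoubi, K. M. Jaber and S. Stamatakis, \emph{Tubes of finite Chen-type}, arXiv:1902.08247.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{Bo} R. Bott, \emph{On a topological obstruction to integrability}, Proc. Sympos. Pure Math. \textbf{16}, Amer. Math. Soc., 1970, 127--131.

\bibitem{C1} B.-Y. Chen, \emph{Total mean curvature and submanifolds of finite type}, World Scientific, 1984.

\bibitem{C2} B.-Y. Chen, \emph{Surfaces of finite type in Euclidean 3-space}, Bull. Soc. Math. Belg. S\'er. B \textbf{39} (1987), 243--254.

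\bibitem{C3} B.-Y. Chen, \emph{Some open problems and conjectures on submanifolds of finite type: recent development}, arXiv:1401.3793.

\bibitem{CD} B.-Y. Chen and F. Dillen, \emph{Quadrics of finite type}, J. Geom. \textbf{38} (1990), 16--22.

\bibitem{CDS} B.-Y. Chen, F. Dillen and H. Z. Song, \emph{Quadric hypersurfaces of finite type}, Colloq. Math. \textbf{63} (1992), 145--152.

\bibitem{CDVV} B.-Y. Chen, F. Dillen, L. Verstraelen and L. Vrancken, \emph{Ruled surfaces of finite type}, Bull. Austral. Math. Soc. \textbf{42} (1990), 447--453.

\bibitem{CI} B.-Y. Chen and S. Ishikawa, \emph{On classification of some surfaces of revolution of finite type}, Tsukuba J. Math. \textbf{17} (1993), 287--298.

\bibitem{CL} B.-Y. Chen and H.-S. Lue, \emph{Some 2-type submanifolds and applications}, Ann. Fac. Sci. Toulouse Math. (5) \textbf{9} (1988), 121--131.

\bibitem{DDV} F. Defever, R. Deszcz and L. Verstraelen, \emph{The compact cyclides of Dupin and a conjecture by B.-Y. Chen}, J. Geom. \textbf{46} (1993), 33--38.

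\bibitem{FLY} Y. Fu, Y. Luo and D. Yang, \emph{Counterexamples to the $k$-harmonic conjecture}, arXiv:2611.29160.

\bibitem{Hs} W.-Y. Hsiang, \emph{Generalized rotational hypersurfaces of constant mean curvature in the Euclidean spaces, I}, J. Differential Geom. \textbf{17} (1982), 337--356.

\bibitem{HL} W.-Y. Hsiang and H. B. Lawson, \emph{Minimal submanifolds of low cohomogeneity}, J. Differential Geom. \textbf{5} (1971), 1--38.

\bibitem{Ka} S. M. B. Kashani, \emph{On some $L_1$-finite type (hyper)surfaces in $\R^{n+1}$}, Bull. Korean Math. Soc. \textbf{46} (2009), 35--43.

\bibitem{PT} R. S. Palais and C.-L. Terng, \emph{Critical point theory and submanifold geometry}, Lecture Notes in Math. \textbf{1353}, Springer, 1988.

\bibitem{Ta} T. Takahashi, \emph{Minimal immersions of Riemannian manifolds}, J. Math. Soc. Japan \textbf{18} (1966), 380--385.

\end{thebibliography}

\end{document}
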